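\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{H\"older rigidity of complex surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, given two germs of complex analytic surfaces, there is $\alpha_0<1$ with the following property: if the germs are bi-$\alpha$-H\"older homeomorphic for some $\alpha>\alpha_0$, then they are bi-Lipschitz homeomorphic for the outer metric. The singularities and the embedding dimensions are arbitrary. This answers, for complex surfaces, a question of Huynh, Nguyen, Nguyen and Vu. In particular, such H\"older homeomorphisms preserve the multiplicity and the bi-Lipschitz type of the tangent cone.
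\end{abstract}

\maketitle

\section{Introduction}

The bi-Lipschitz type of a germ of complex curve is encoded by finitely many rational exponents (see \cite{PT} and \cite{F}). These exponents can still be recovered from homeomorphisms that are only nearly Lipschitz, which gives the following result of \cite{FSS}.

\begin{theorem}[Fernandes--Sampaio--Silva]
Two germs of complex analytic curves that are bi-$\alpha$-H\"older homeomorphic for every $\alpha<1$ are bi-Lipschitz homeomorphic.
\end{theorem}

The terminology is as follows.

\begin{definition}
Let $0<\alpha\le 1$. A homeomorphism $h\colon (X,0)\to(\tilde X,0)$ between germs of subsets of Euclidean spaces is \emph{bi-$\alpha$-H\"older} if, for some $C>0$ and all $x,x'$ near $0$,
$$C^{-1}\|x-x'\|^{1/\alpha}\le\|h(x)-h(x')\|\le C\|x-x'\|^{\alpha}.$$
For $\alpha=1$ it is called \emph{bi-Lipschitz}.
\end{definition}

\begin{remark}
Distances are always those of the ambient space. The map $h$ need not be subanalytic, extend to the ambient space, or preserve the distance to the origin.
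\end{remark}

Much less is known beyond curves. Sampaio \cite{S2} proved that a complex analytic germ which is bi-$\alpha$-H\"older homeomorphic to a smooth germ for every $\alpha<1$ is smooth. Huynh, Nguyen, Nguyen and Vu \cite{HNNV} considered two germs definable in a polynomially bounded o-minimal structure. They showed that a single exponent close to $1$ preserves Lipschitz normal embedding, the dimension of the tangent cone and the homotopy groups of its link. Bernard and Rangachev \cite{BR} found an explicit exponent that preserves the multiplicity of curves.

The first question in \cite{HNNV} asks whether definable germs that are bi-$\alpha$-H\"older homeomorphic for every $\alpha<1$ are bi-Lipschitz homeomorphic. The second and third ask whether their tangent cones are bi-Lipschitz homeomorphic, or at least homeomorphic. All three are left open there in the polynomially bounded case.

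The goal of this paper is to answer these questions for all reduced complex analytic germs of pure dimension two, using a single exponent (Theorem \ref{main} and Corollary \ref{cor-inv}). We do not settle them for real germs or in higher complex dimension. The proof cuts a surface germ into pieces that are finite coverings of simple models. A H\"older homeomorphism induces homotopy equivalences between the models, and low-dimensional topology turns these into diffeomorphisms.

The decomposition is of the kind derived from L\^e's carrousel by Birbrair, Neumann and Pichon \cite{BNP} to classify normal surface germs for the inner metric. See \cite{Ch} for non-isolated singularities and \cite{NP} for applications to the outer metric. We construct the version we need directly, by Jung's method.

\section{Preliminaries}

For nonnegative quantities, $A\lesssim B$ means $A\le CB$ for a constant $C$, and $A\approx B$ means $A\lesssim B\lesssim A$. We write $A\ll B$ when $A/B\to0$ as the points involved tend to the origin.

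Let $\eps$ be small and let $h$ be bi-$\alpha$-H\"older with $\alpha>1-\eps$. On small representatives, both $h$ and $h^{-1}$ take a distance $D$ to at most $D^{1-\eps}$. Hence
\begin{equation}\label{log}
\log\|h(x)-h(x')\|=(1+O(\eps))\log\|x-x'\|.
\end{equation}
So orders of contact change very little, and those that belong to a fixed finite set do not change. This is how H\"older maps are used in \cite{FSS}. As in \cite{S2}, \cite{HNNV} and \cite{BR}, we also apply \eqref{log} to diameters of paths.

We need two classical results. All manifolds in them are compact and orientable.

\begin{proposition}\label{top}
Let $g\colon B\to\tilde B$ be a homotopy equivalence that restricts to a diffeomorphism $\partial B\to\partial\tilde B$.
\begin{itemize}
\item[i)] Suppose that $B$ and $\tilde B$ are bundles over closed $1$-manifolds, whose fibres are closed $1$-manifolds or surfaces without closed components. If $g$ covers a diffeomorphism of the bases, then $g$ is homotopic to a diffeomorphism, fibrewise and relative to $\partial B$.
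\item[ii)] Suppose that $B$ and $\tilde B$ are circle bundles over connected surfaces, and that the base of $B$ is not a sphere. Then $g$ is homotopic to a diffeomorphism relative to $\partial B$.
\end{itemize}
\end{proposition}

\begin{proof}
i) The map $g$ is a homotopy equivalence on each fibre. For circles, diffeomorphisms and homotopy equivalences both retract onto $O(2)$. For surfaces, a homotopy equivalence that is a diffeomorphism on the boundary is homotopic, relative to the boundary, to a diffeomorphism, which is unique up to isotopy (see \cite[Chapter 13]{He} and \cite[Chapter 1]{FM}). The components of the space of maps with given boundary values are weakly contractible, since the surfaces are aspherical with nonempty boundary. So we can straighten $g$ on one fibre over each circle, and then over the remaining interval.

ii) For a solid torus, $g|_{\partial B}$ preserves the meridian and therefore extends to a diffeomorphism. By asphericity this extension is homotopic to $g$ relative to the boundary. In the other cases the manifolds are Haken with incompressible, possibly empty, boundary, and the statement is Waldhausen's theorem \cite[Theorem 6.1]{W}.
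\end{proof}

For bundles over the sphere we use an elementary fact instead.

\begin{lemma}\label{ultra}
Two isometries $a,b$ of a finite ultrametric space that generate the same cyclic group are conjugate by an isometry.
\end{lemma}

\begin{proof}
Split the space into the classes of the relation ``the distance is less than the diameter''. The maps $a$ and $b$ have the same orbits on the set of classes. On the union of an orbit of $k$ classes, the conjugacy class of $a$ is determined by that of $a^k$ on one class. Since $a^k$ and $b^k$ generate the same group, we conclude by induction on the cardinality.
\end{proof}

\section{Surface germs}

Let $(X,0)\subset(\C^N,0)$, $N\ge3$, be a reduced analytic germ of pure dimension two. We write points as $(t,z)\in\C\times\C^{N-1}$, where $t$ is a generic linear form.

An \emph{arc} is a convergent Puiseux series $\gamma(t)$ of order at least $1$ with $(t,\gamma(t))\in X$. Given an arc $\gamma$ and a rational number $q\ge1$, substitute
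$$t=\tau^m,\qquad z=\gamma(t)+t^qw,$$
where $m$ will always be sufficiently divisible. Let $X(\gamma,q)$ be the closure of the set of $(\tau,w)$ with $\tau\ne0$ and $(t,z)\in X$. It is an analytic surface, and it meets $\{\tau=0\}$ in a curve $C(\gamma,q)$ through the origin. Up to translation, $C(\gamma,1)$ is the part $t\neq0$ of the projectivized tangent cone of $X$.

\begin{definition}\label{ord}
A point of $C(\gamma,q)$ is \emph{ordinary} if, for some linear splitting $w=(w',w'')\in\C\times\C^{N-2}$, the germ of $X(\gamma,q)$ at this point is a union of holomorphic graphs $w''=\varphi_j(\tau,w')$, and each $\varphi_j-\varphi_k$, $j\ne k$, is a power of $\tau$ times a non-vanishing holomorphic vector. The other points are \emph{special}.
\end{definition}

Equivalently, the germ is a union of smooth surfaces transverse to $\{\tau=0\}$, any two of which meet in a multiple of the divisor $\tau=0$. Thus for $q=1$ the notion does not depend on the chart of the blow-up. The curve $C(\gamma,q)$ is smooth at its ordinary points.

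Let $y$ be a linear form in $z$ such that $(t,y)\colon X\to\C^2$ is finite. There is a curve $\Delta_y\subset\C^2$ outside which this map is unramified and every coordinate of the difference of two local sections is identically zero or nowhere zero. Indeed, it suffices to add to the branch locus the zero set of the product of the coordinates that are not identically zero.

\begin{lemma}\label{finite}
There is a finite set $\Sigma$ of arcs, closed under conjugation, with the following property. If $w_0$ is a special point of any $C(\gamma,q)$, then some member of $\Sigma$ has the form $\gamma+t^qw_0+o(t^q)$.
\end{lemma}

\begin{proof}
Let $n$ be the multiplicity of $X$. A generic projection $(t,y)$ has degree $n$, so $C(\gamma,q)$ has at most $n$ branches at any point. Fix $n(N-2)+1$ generic forms $y$. At most $N-2$ of them are constant on a given branch. Hence, at every point of every $C(\gamma,q)$, one of the maps $(\tau,y(w))$ is finite.

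Let $\Sigma$ consist of the Puiseux parametrizations of the branches, not tangent to $\{t=0\}$, of the preimages in $X$ of these curves $\Delta_y$. Suppose that none of them passes through $(0,w_0)$. Then the finite map $(\tau,y(w))$ is unramified off $\tau=0$ near this point, so the germ is a union of graphs. Each coordinate of the difference of two graphs is zero or vanishes only on $\tau=0$. Therefore $w_0$ is ordinary.
\end{proof}

In particular, using finitely many charts, the projectivized tangent cone has finitely many special points. We call them \emph{special lines}, and we choose $t$ nonzero on each of them.

\begin{lemma}\label{neck}
There are a linear form $y$, with $(t,y)$ finite on $X$, and a finite set of rational numbers with the following property. Let $1=q_0<\dots<q_p$ be any list of rational numbers containing this set, and put $q_{p+1}=\infty$ and $|t|^\infty=0$. Let $\gamma\in\Sigma$, $0\le i\le p$ and $u=y(z-\gamma(t))$. Then, for $\delta_0$ and $t$ small, the points of $X$ with
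$$\delta_0^{-1}|t|^{q_{i+1}}<\|z-\gamma(t)\|<\delta_0|t|^{q_i}$$
lie on finitely many multivalued graphs $z=\gamma(t)+\zeta_j(t,u)$ contained in $X$, where
\begin{equation}\label{mono}
\zeta_j=u\,v_j(a,b),\qquad \zeta_j-\zeta_k=t^{c}u^{d}\,v_{jk}(a,b)\quad(j\neq k).
\end{equation}
Here $a$ is a root of $u/t^{q_i}$, and $b$ is a root of $t^{q_{i+1}}/u$ (of $t$, if $i=p$). The vectors $v_j$ and $v_{jk}$ are holomorphic and nonzero at $(0,0)$, and the rational numbers $c,d$ depend on $j,k$.
\end{lemma}

\begin{proof}
First let $y$ be any form with $(t,y)$ finite, and write the local sections of $(t,y)$ as $\gamma+\zeta_j$. Multiply an equation of $\Delta_y$ by all the coordinates of the $\zeta_j$ that are not identically zero. This gives a convergent series $D(t^{1/m},u)$.

If the list contains the values of $s\ge1$ at which the weights $(1,s)$ select an edge of the Newton polygon of $D$, then $D$ is a monomial in $a,b$ times a unit. So the covering is unramified over $ab\ne0$, and the $\zeta_j$ become holomorphic after taking further roots of $a$ and $b$. Every coordinate of $\zeta_j$ or of $\zeta_j-\zeta_k$ is then zero or a monomial $t^cu^d$ times a unit.

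Add to the list the points $s\geq1$ where two of the corresponding functions $c+ds$ cross, including the function $s$ given by the monomial $u$. On each new interval these monomials are totally ordered by divisibility in $a,b$. Keep the $\zeta_j$ that are divisible by $u$. They satisfy \eqref{mono}, and the others have $\|\zeta_j\|/|u|\to\infty$ as $(a,b)\to0$. This proves the statement for the points at which $|u|\gtrsim\|z-\gamma(t)\|$.

Apply this to each member of a generic system of coordinates in $z$. Every point satisfies the last inequality for one of them. Thus, as $\delta_0\to0$, the directions of $z-\gamma(t)$ approach finitely many lines, and refining the list produces no new lines. It remains to take $y$ generic and nonzero on all these lines, and to repeat the construction.
\end{proof}

We call $\C v_j(0,0)$ the \emph{line} of $\zeta_j$. In \eqref{mono}, the function $c+ds-s$ is nonnegative on $[q_i,q_{i+1}]$. It is identically zero if the two lines differ, and positive on $(q_i,q_{i+1})$ if they agree.

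Fix such a list, containing also the orders of all nonzero differences of members of $\Sigma$. Fix a small $\delta$, much smaller than $\delta_0$, and then a small $r_0>0$. Put
$$\Sigma_i=\{\gamma\in\Sigma:\ 0\text{ is a special point of }C(\gamma,q_j)\text{ for all }j\le i\}.$$
For $\gamma\in\Sigma_i$, let $\gamma_i$ be the sum of the terms of order less than $q_{i+1}$. Two such truncations are equal or differ at an order at most $q_i$. Replacing $\gamma$ by $\gamma_i$ multiplies $u,a,b$ by units, so \eqref{mono} also holds for $\gamma_i$.

Let $H_i$ be the link of the union of the curves $(t,\gamma_i(t))$. It is a closed $1$-manifold, and $H_0$ has one circle, parametrized by $\arg t$, for each special line. Truncation gives maps $H_i\to H_{i-1}$, which are coverings onto their images. We now cut $X$ into two kinds of pieces.

\medskip
\emph{Necks.} The neck $N_i$ is the union, over all $\gamma_i$, of the graphs \eqref{mono} over
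$$\delta^{-1}r^{q_{i+1}}\le\rho\le\delta r^{q_i},\qquad r=|t|\le r_0,\quad\rho=|u|>0.$$
Let $E_i$ be the space of triples consisting of a point of $H_i$, one of the corresponding lines, and a value of $\arg u$. It is a union of tori fibred over $H_i$. The neck is a finite covering of the product of $E_i$ with the above region of the $(r,\rho)$-plane. Hence $N_i=T_i\times\{(r,\rho)\}$ for a finite covering $T_i\to E_i$.

\medskip
\emph{Cores.} For $1\le i\le p$, the core $X_i$ is the part of $X$ between $N_{i-1}$ and $N_i$. To describe it, take $\gamma\in\Sigma_{i-1}$ and use the coordinate $w=(z-\gamma_{i-1}(t))/t^{q_i}$, in which the limit curve is a translate $C$ of $C(\gamma,q_i)$. By Lemma \ref{finite}, its special points $w_0$ are exactly the limits of the arcs of $\Sigma_i$ with truncation $\gamma_{i-1}$. By Lemma \ref{neck}, $y$ is a local coordinate on $C$ near infinity and on a punctured neighbourhood of each $w_0$.

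Remove from $C$ the ends $|y(w)|>1/\delta$ and the neighbourhoods $|y(w-w_0)|<\delta$ of the special points. What remains is a compact surface $K$ of ordinary points. It has no closed component, by the maximum principle.

Choose a tubular retraction onto $C$ near $K$ that preserves $y$ near $\partial K$. The centre of the next neck is a point $w_0(t)$ tending to $w_0$. Near the corresponding boundary circles, precompose the retraction with the translation by $w_0-w_0(t)$, cut off away from them. Make these choices invariant under the finite group of conjugations.

Since $K$ consists of ordinary points, we obtain a finite covering $X_i\to B_i\times(0,r_0]$. Here $B_i\to H_{i-1}$ is a bundle whose fibres are the surfaces $K$, and the last coordinate is $r=|t|$. Thus $X_i=L_i\times(0,r_0]$ for a finite covering $L_i\to B_i$.

The core $X_0$ is the part of $X\setminus\{0\}$ outside $N_0$ and the region that $N_0$ encloses. Here $K$ is the projectivized tangent cone minus neighbourhoods of the special lines. Choose a smooth function $r>0$ on $\C^N\setminus\{0\}$, with $r(\lambda x)=|\lambda|r(x)$, equal to $|t|$ near the closures of these neighbourhoods. Let $B_0$ be the circle bundle $\{r=1\}$ over $K$ in the tangent cone. A homogeneous retraction that preserves $(t,y)$ near the boundary, corrected as above, gives $X_0=L_0\times(0,r_0]$ with $L_0\to B_0$ a finite covering. On $X_0$, the letter $r$ will denote the last coordinate.

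\medskip
By construction $\partial L_i=T_{i-1}\sqcup T_i$, where $T_{-1}=\emptyset$. The covering of $E_{i-1}\sqcup E_i$ by this boundary factors through $\partial B_i$, compatibly with the maps to the $H_j$.

Two distinct points of a fibre of $L_i\to B_i$ give points of $X$ at distance $\approx r^c$, with $c>q_i$. Two distinct points of a fibre of $T_i\to E_i$ give points at distance $\approx r^c\rho^d$. The \emph{labels} $c$ and $(c,d)$ are locally constant functions of the pair, so they take finitely many values.

\begin{definition}
The \emph{diagram} of $X$ consists of the compact manifolds $L_i,B_i,T_i,E_i,H_i$, the maps between them and their boundaries described above, and the labels. An \emph{isomorphism} of diagrams is a system of diffeomorphisms that commutes with the maps and preserves the labels. When comparing two germs, we always use the same list $(q_i)$ and the same $\delta$ and $r_0$.
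\end{definition}

The union $X^*$ of the cores and necks is a neighbourhood of $0$ in $X$, minus the origin and the curves of $\Sigma_p$. On $X_i$ put $\rho=r^{q_i}$ and $\sigma=q_i$. On $N_i$, for fixed $r$, let $\sigma$ be the affine function of $\log\rho$ that equals $q_i$ and $q_{i+1}$ at the two ends. On $N_p$, define it by $\rho=\delta r^\sigma$. Then
$$r\approx\|x\|,\qquad \rho\approx r^\sigma,\qquad X^*=L\times(0,r_0],$$
where $L$ is obtained by gluing the $L_i$ and the products of the $T_i$ with their $\sigma$-intervals. On the curves of $\Sigma_p$ put $\rho=0$ and $\sigma=\infty$. A point $x$ of $N_i$, or of a later piece, has an image $\theta_i(x)\in H_i$.

\begin{lemma}\label{metric}
The following estimates hold uniformly near the origin.
\begin{itemize}
\item[i)] Fix Riemannian metrics $g_S$ on the manifolds $S$ of the diagram. The Riemannian metrics induced on $X_0$, on $X_i$ for $i\ge1$, and on $N_i$ are respectively equivalent to
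$$dr^2+r^2g_{B_0},\qquad dr^2+r^2g_{H_0}+r^{2q_i}g_{B_i},\qquad dr^2+r^2g_{H_0}+d\rho^2+\rho^2g_{E_i}.$$
\item[ii)] There is $c_0>0$ such that, for $x\in X^*$, the set $X\cap B(x,c_0\rho(x))$ lies in a disjoint union of \emph{sheets}, one through each point of the fibre of $x$. Each sheet consists of smooth points and is uniformly bi-Lipschitz to a closed Euclidean $4$-ball of radius $\rho(x)$. The distance from any point of one sheet to another sheet is comparable to the distance between the corresponding points of the fibre.
\item[iii)] $\rho(x')\lesssim\rho(x)+\|x-x'\|$.
\item[iv)] If $\theta_i(x)$ is defined, then $x$ is within $O(\rho(x)+r^{q_{i+1}})$ of the corresponding point $(t,\gamma_i(t))$. Points with the same $t$ and different $\theta_i$ are at distance $\gtrsim r^{q_i}$.
\end{itemize}
\end{lemma}

\begin{proof}
In a core, the rescaled graphs of Definition \ref{ord} converge in $C^1$ to a smooth model. Their differences are powers of $\tau$ times non-vanishing vectors, and finitely many charts suffice. In a neck, \eqref{mono} shows that the derivatives of $\zeta_j$ in $t$ and $u$ are bounded. Also, $t^cu^d$ changes by a bounded factor on a ball whose radius is a small multiple of $\rho$. This gives i) and ii).

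In a slice where $t$ is constant, a point of $N_i$ is at distance $\approx\rho$ from the arcs of $\Sigma_i$ with its own truncation, and $\gtrsim r^{q_i}$ from the others. A point of $X_i$ is at distance $\gtrsim r^{q_i}$ from all arcs of $\Sigma_i$. If $i\ge1$, it is at distance $\lesssim r^{q_i}$ from an arc of $\Sigma_{i-1}$. Since distinct truncations $\gamma_i$ differ at an order at most $q_i$ and $\delta$ is small, we get iv) and
$$\rho(x)\approx\min\Big\{\|x\|,\ \min_{i,\,\gamma\in\Sigma_i}\big(\|z-\gamma(t)\|+|t|^{q_{i+1}}\big)\Big\}.$$
The right-hand side is Lipschitz, which gives iii).
\end{proof}

\begin{proposition}\label{model}
Surface germs with isomorphic diagrams are bi-Lipschitz homeomorphic.
\end{proposition}

\begin{proof}
Define $\Phi\colon X^*\to\tilde X^*$ by the isomorphism on the $L_i$ and $T_i$, and by the identity in $r$ and $\rho$. By Lemma \ref{metric} i), it changes lengths of paths by a bounded factor. It also changes distances within a fibre by a bounded factor, since it preserves the labels. Let $D=\|x-x'\|$. We show that $\|\Phi(x)-\Phi(x')\|\lesssim D$.

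Suppose that $D<c_0\rho(x)$. Then $x'$ lies on the sheet through a point $x''$ of the fibre of $x$. By ii), $\|x-x''\|\lesssim D$, and $x''$ is joined to $x'$ by a path of length $\lesssim D$. The estimate follows. The case $D<c_0\rho(x')$ is symmetric.

Now assume $D\gtrsim\rho(x)+\rho(x')$. The estimate is clear if $D$ is at least a small fixed multiple of $r(x)+r(x')$. Otherwise, both points are near the same special line and outside $X_0$. Move $x'$ within its piece to the slice $t=t(x)$, along a path of length $\lesssim D$ on which $\rho$ changes by a bounded factor. We may thus assume that the two points have the same $t$, and then so do their images.

Let $i$ be the largest index for which $\theta_i(x)$ and $\theta_i(x')$ are defined and equal. By iv),
$$\|\Phi(x)-\Phi(x')\|\lesssim\rho(x)+\rho(x')+r^{q_{i+1}}.$$
If one of the points lies in $N_i\cup X_{i+1}$, then $r^{q_{i+1}}\lesssim\rho(x)+\rho(x')$. If not, they have different $\theta_{i+1}$, and $r^{q_{i+1}}\lesssim D$ by iv).

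Hence $\Phi$ is Lipschitz, and so is $\Phi^{-1}$ by symmetry. Since $X^*$ and $\tilde X^*$ are dense, $\Phi$ extends to the germs.
\end{proof}

\section{Main results}

\begin{theorem}\label{main}
Let $(X,0)$ and $(\tilde X,0)$ be reduced complex analytic germs of pure dimension two. There is $\alpha_0<1$ such that, if they are bi-$\alpha$-H\"older homeomorphic for some $\alpha>\alpha_0$, then they are bi-Lipschitz homeomorphic.
\end{theorem}

A simple case shows how a H\"older homeomorphism detects the labels.

\begin{example}
For $k\ge2$, let $Y_k\subset\C^3$ be given by $z_2(z_2-z_1^k)=0$. Near the $t$-axis it consists of two sheets at distance $\approx\rho^k$, where $\rho=|z_1|$. A bi-$\alpha$-H\"older homeomorphism $Y_k\to Y_l$ preserves the axis and the pair of components. So it takes a point at distance $\rho$ from the axis to a point at distance $\tilde\rho$, with $\tilde\rho\lesssim\rho^\alpha$ and $\tilde\rho^{\,l}\gtrsim\rho^{k/\alpha}$. Hence $\alpha^2\le k/l$.
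\end{example}

In this example $\rho$ is the distance to a set that every homeomorphism preserves. In general the necks surround smooth points of $X$, and the first task is to show that $h$ respects them.

In what follows, $h\colon X\to\tilde X$ is bi-$\alpha$-H\"older with $\alpha>1-\eps$. All smallness conditions on $\eps$ are independent of $h$, but the neighbourhood of the origin may depend on $h$. Put $Q=q_p+1$ and $\bar\sigma=\min\{\sigma,Q\}$.

\begin{lemma}\label{depth}
For every $\eta>0$, if $\eps$ is small enough, then $|\bar\sigma(h(x))-\bar\sigma(x)|<\eta$ for all $x\ne0$ near the origin.
\end{lemma}

\begin{proof}
By symmetry it suffices to prove $\bar\sigma(h(x))>\bar\sigma(x)-\eta$, which is clear on $X_0$. Let $\gamma\in\Sigma_i$ and $q=\min\{q_{i+1},Q\}$. We claim that
\begin{equation}\label{claim}
\bar\sigma(h(x_0))\ge q-\eta/2\qquad\text{for } x_0=(t_0,\gamma(t_0)),\ t_0\ne0\text{ small}.
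\end{equation}
The claim implies the lemma. Indeed, any $x\notin X_0$ is within $O(\rho(x))$ of such a point $x_0$ with $q\ge\bar\sigma(x)$. Lemma \ref{metric} iii) then gives
$$\rho(h(x))\lesssim\rho(h(x_0))+\rho(x)^{1-\eps}\lesssim r^{\bar\sigma(x)-\eta/2-O(\eps)}.$$

Suppose that \eqref{claim} fails for arbitrarily small $t_0$. We will show that the origin is an ordinary point of $C(\gamma,q_i)$, contrary to $\gamma\in\Sigma_i$. Fix numbers, independent of $\eps$, with
$$\max\{q_i,q-\eta/2\}<s_0<s<s'<q.$$
Put $r=|t_0|$ and $u=y(z-\gamma(t))$. For a large constant $C$, let
$$W=\{(t,z)\in X:\ |t-t_0|<r^{s_0},\ |u|<r^{s_0},\ \|z-\gamma(t)\|<Cr^{s_0}\},$$
and let $W'\subset W$ be the part where $|t-t_0|\le r^s$ and $|u|\le r^s$.

By Lemma \ref{neck}, $(t,u)$ is a finite map from $W$ onto a bidisc, and over $|u|\ge r^{s'}$ it is the unramified covering \eqref{mono}. Moreover, $\diam W'\lesssim r^s$, and $W$ contains the ball of $X$ about $x_0$ of radius a fixed multiple of $r^{s_0}$.

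For small $\eps$ we have $\diam h(W)\ll\rho(h(x_0))$. Thus $h(W)$ lies in the union of the sheets $S_j$ at $h(x_0)$. These are uniformly bi-Lipschitz to convex sets, so applying $h^{-1}$ gives:
\begin{itemize}
\item[$(*)$] if $A\subset W'$ and $h(A)$ lies in one sheet, then $A$ can be contracted to a point inside a subset of $W$ of diameter $\lesssim(\diam A)^{1-2\eps}$.
\end{itemize}

\emph{Step 1: $W$ is a union of graphs.} Let $\Gamma$ be one of the circles that form $W\cap\{t=t_0,\ |u|=r^s\}$. Suppose that its degree over the $u$-circle is greater than one. Then it contains two points with the same $u$ and the same line. Their distance is $\lesssim r^{s+\nu}$ for some $\nu>0$ independent of $\eps$. By $(*)$ they are joined by a path of diameter $\ll r^s$. This path lies over a small ball on which the covering is trivial, which is impossible. So $\Gamma$ has degree one.

For small $t_0$, the curve $\Delta_y$ and its preimage in $W$ consist of disjoint graphs over the $t$-disc. Lifting an isotopy that trivializes $\Delta_y$, we see that $W$ is homeomorphic to the product of this disc with the curve $W\cap\{t=t_0\}$. That curve retracts onto its compact part $W_0=\{|u|\le r^s\}$.

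By $(*)$, $\Gamma$ is therefore null-homologous in $W_0$. The group $H_2(W_0,\partial W_0)$ is generated by the irreducible components of $W_0$, and distinct components have disjoint boundaries. Hence the component containing $\Gamma$ has no other boundary circle. It follows that all components have degree one and that the monodromy of $(t,u)$ is trivial. So $W$ is a union of graphs $G_j$ of holomorphic maps $z=\varphi_j(t,u)$.

\emph{Step 2: the graphs have constant order of contact.} The set $W$ is a topological $4$-manifold, because $h(W)$ is open in the smooth part of $\tilde X$. By invariance of domain each $G_j$ is open in $W$, so distinct graphs are disjoint. By $(*)$ they are mapped into distinct sheets, say $h(G_j)\subset S_j$.

Let $j\ne k$ and $x\in G_j\cap W'$. By the Cauchy estimates, $\dist(x,G_k)\approx\|\varphi_j-\varphi_k\|$ at the projection of $x$. A point of $S_k$ nearest to $h(x)$ has its preimage in $W$, and hence in $G_k$. By Lemma \ref{metric} ii), $\dist(h(x),S_k)$ is independent of $x$ up to a bounded factor. So by \eqref{log}, $\log\|\varphi_j-\varphi_k\|$ is constant on the projection of $W'$ up to a factor $1+O(\eps)$.

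For $|u|=r^s$, $|u|=r^{s'}$ and $u=0$, the norm $\|\varphi_j-\varphi_k\|$ is comparable respectively to
$$r^{c+ds},\qquad r^{c+ds'},\qquad r^e.$$
Here $(c,d)$ comes from \eqref{mono}, and $e$ is the order of the difference of two distinct Puiseux solutions of $u=0$ on $X$. These exponents lie in a finite set independent of $\eps$ and $t_0$. For small $\eps$ they must be equal, so $d=0$ and $e=c$.

\emph{Step 3.} Consider the finite map $(\tau,y(w))$ on $X(\gamma,q_i)$ near the origin, over the disc $|y(w)|\le\delta$. In the slice $t=t_0$ it is unramified for $|u|\ge r^s$, so its monodromy in that slice is trivial by Step 1. After replacing $m$ by a multiple, its whole monodromy is trivial. Thus $X(\gamma,q_i)$ is there a union of graphs, which continue the $\varphi_j$.

Since $d=0$, the vector $(\varphi_j-\varphi_k)/t^c$ is bounded on $|y(w)|=\delta$. By the maximum principle it extends holomorphically across $\tau=0$. Since $e=c$, it does not vanish at the origin. So the origin is ordinary, which is the desired contradiction.
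\end{proof}

\begin{lemma}\label{morph}
If $\eps$ is small enough, there are homotopy equivalences $g_S\colon S\to\tilde S$, for $S=L_i,B_i,T_i,E_i,H_i$, that commute with all maps of the diagrams. They are bijective on the fibres of $L_i\to B_i$ and $T_i\to E_i$, and they preserve the labels.
\end{lemma}

\begin{proof}
Let $s_i$ be the midpoint of $[q_i,\min\{q_{i+1},Q\}]$, and put $s_{-1}=1$. Replace $L_i$ by $\sigma^{-1}[s_{i-1},s_i]\subset L$, replace $T_i$ by $\sigma^{-1}(s_i)$, and add the corresponding collars to $B_i$. This gives an isomorphic diagram.

The covering of $B_i$ extends, as a product, over the interiors of both adjacent necks. We call its fibres \emph{$B$-fibres}, and we call the fibres of the neck coverings \emph{$E$-fibres}. Two points of an $E$-fibre lie in the same $B$-fibre of the $i$-th core exactly when $c+dq_i>q_i$. The properties of the affine functions $c+ds-s$ therefore give a small $\kappa>0$ such that, in both germs:
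\begin{itemize}
\item[(a)] $B$-fibres with $s_{i-1}-2\kappa\le\sigma\le s_i+2\kappa$, and $E$-fibres with $|\sigma-s_i|\le2\kappa$, have diameter $\lesssim r^\kappa\rho$;
\item[(b)] if $|\sigma(x)-q_i|\le\eta$, the sheets at $x$ that miss the $B$-fibre of $x$ are at distance $\gtrsim r^{O(\eta)}\rho$ from $x$.
\end{itemize}
Take $\eta$ very small compared with $\kappa$, and then $\eps<\eta$ as in Lemma \ref{depth}.

\emph{Step 1: the manifolds $L_i$ and $T_i$.} Let $I$ be $[s_{i-1},s_i]$ or $\{s_i\}$, and let $I_k$ be its closed $k\eta$-neighbourhood. For suitable small radii, $h$ and $h^{-1}$ give maps
\begin{multline*}
\sigma^{-1}(I)\times(0,r_1]\to\tilde\sigma^{-1}(I_1)\times(0,r_2]\\
\to\sigma^{-1}(I_2)\times(0,r_3]\to\tilde\sigma^{-1}(I_3)\times(0,r_4].
\end{multline*}
The composition of two consecutive maps is an inclusion and a homotopy equivalence. Hence all three maps are homotopy equivalences.

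For a fixed small $r$, let $g(\ell)$ be the $\tilde L$-coordinate of $h(\ell,r)$. Where $|\sigma(\ell)-s_i|<\kappa$, replace the $\sigma$-coordinate of $g(\ell)$ by a convex combination with $\sigma(\ell)$. Use a cut-off function of $\sigma(\ell)$, so that the two coordinates agree when $|\sigma(\ell)-s_i|\le\kappa/2$. Then $g$ gives homotopy equivalences $L_i\to\tilde L_i$ and $T_i\to\tilde T_i$.

\emph{Step 2: fibres and labels.} Let $F$ be the $B$-fibre of a point $x$ with $\sigma(x)=q_i$, or the $E$-fibre of a point $x$ with $|\sigma(x)-s_i|\le\kappa$. Let $\tilde F$ be the fibre of the same kind through $h(x)$. By (a) and (b), the sheets through $F$ are exactly the sheets that pass within $r^{\kappa/2}\rho$ of $x$. The same holds for $\tilde F$ at $h(x)$.

By (a) and \eqref{log}, for each $x'\in F$ the point $h(x')$ lies on the sheet through a unique point $\psi(x')\in\tilde F$. It is joined to $\psi(x')$ in that sheet by a path of diameter $\lesssim r^{\kappa-O(\eta)}\rho$. The preimage of this path stays in one sheet at $x$. So the same construction for $h^{-1}$ gives an inverse of $\psi\colon F\to\tilde F$.

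These bijections vary continuously with $x$. Applying \eqref{log} to the distances between sheets, we get $c=\tilde c+O(\eta)$ for $B$-fibres. For $E$-fibres we get
$$c+d\sigma=\tilde c+\tilde d\sigma+O(\eta)\qquad\text{whenever }|\sigma-s_i|\le\kappa.$$
There are finitely many labels, so they are preserved when $\eta$ is small.

Now let $x,x'$ lie in a $B$-fibre over a collar. By (a), $h(x')$ still lies on a sheet at $h(x)$, at distance $\ll\rho(h(x))$. The condition that this sheet meets the $B$-fibre of $h(x)$ is open and closed in $(x,x')$, and it holds at the core end of the collar. Thus $\psi$ extends to a label-preserving bijection of $B$-fibres over all of $L_i$.

By Lemma \ref{metric} i), $h(x')$ and $\psi(x')$ have $\tilde L$-coordinates at distance $o(1)$ as $r\to0$. So $g$ preserves both kinds of fibres up to a uniform error $o(1)$.

\emph{Step 3: the other manifolds.} Two points with the same $r$, the same $\theta_i$ and $\sigma\ge s_i$ are at distance $\lesssim r^{s_i}$. Their images have $\sigma>s_i-\eta$ and are at distance $\ll\|h(x)\|^{q_i}$, where $x$ is either point. By Lemma \ref{metric} iv), the values of $\tilde\theta_i$ at the images are $o(1)$-close.

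Hence, for $S=H_i,E_i,B_i$, the composition of $g$ with the projection to $\tilde S$ has oscillation $o(1)$ on the fibres over $S$. Take local sections over $S$ and average the resulting nearby values with a partition of unity. We get maps $g_S$ that commute with the diagrams up to $o(1)$.

We make them commute exactly by small homotopies, in the order
\begin{equation}\label{order}
H_0,\ H_1,\ \dots,\ H_p;\qquad E_i;\qquad\partial B_i;\qquad B_i;\qquad L_i.
\end{equation}
At each stage we lift a short homotopy through the relevant map of the diagram of $\tilde X$. These maps are, in turn, the fibrations
$$H_i\to H_{i-1},\quad E_i\to H_i,\quad \partial B_i\to E_{i-1}\sqcup E_i,\quad B_i\to H_{i-1}\ (i\geq1),\quad L_i\to B_i.$$
For $B_i$, we first extend the change made on $\partial B_i$ over a thin collar, and then work relative to the boundary. The maps of $L_i$ and $L_{i+1}$ agree on $T_i$, since both lift $g_{E_i}$ and both are close to $g$. On the fibres they induce the bijections $\psi$.

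Finally, the coverings $L_i\to B_i$ and $T_i\to E_i$ are now pull-backs of those of $\tilde X$. So $g_{B_i}$ and $g_{E_i}$ have the same homotopy fibres as $g_{L_i}$ and $g_{T_i}$, and they are homotopy equivalences.

The same construction for $h^{-1}$ gives a map $g'_{H_i}$ with $g'_{H_i}g_{H_i}\theta_i\simeq\theta_i$ on $T_i$. As $T_i\to H_i$ is a bundle with compact nonempty fibres, $g'_{H_i}g_{H_i}$ maps each circle to itself with degree one. The same holds in the other order, so $g_{H_i}$ is a homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\eps$ as in Lemma \ref{morph} and put $\alpha_0=1-\eps$. By Proposition \ref{model}, it is enough to turn the maps $g_S$ into an isomorphism of diagrams.

We deform them in the order \eqref{order}. By homotopy lifting and extension, a homotopy at one stage can be followed by homotopies at the later stages that keep the diagram commutative. Bijectivity on fibres and the labels persist under these homotopies.

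First deform $g_{H_0}$ to a diffeomorphism. Each $g_{H_i}$ is then a covering and a homotopy equivalence, hence a diffeomorphism. By Proposition \ref{top} i), deform each $g_{E_i}$ fibrewise to a diffeomorphism. Its lift $g_{T_i}$ is bijective on $E$-fibres, so it is a diffeomorphism. It also takes $B$-fibres onto $B$-fibres, so the maps $\partial B_i\to\partial\tilde B_i$ are diffeomorphisms.

Next apply Proposition \ref{top} i) to $B_i$ for $i\ge1$. Apply Proposition \ref{top} ii) to each component of $B_0$ whose base is not a sphere. Over all these manifolds, the lifts $g_{L_i}$ become diffeomorphisms.

There remain the components $B$ of $B_0$ that lie over a sphere. This sphere is a smooth projective curve of some degree $n\ge1$, so $B$ is the lens space $L(n,1)$. The corresponding component $\tilde B$ has the same fundamental group. So it also lies over a sphere of degree $n$, and it is diffeomorphic to $B$.

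The coverings of $B$ and $\tilde B$ are given by actions of their fundamental groups on the fibres, by isometries of the ultrametric $e^{-c}$. Identify the two bases by a diffeomorphism and the two fibres by $g_{L_0}$. The two actions of $\mathbb Z/n$ then have the same image, so they are conjugate by an isometry, by Lemma \ref{ultra}. Thus the diffeomorphism lifts to one that preserves the labels. As $B$ has no boundary, we may use this lift without changing the rest of the diagram.
\end{proof}

We now list some consequences. A map is \emph{log-Lipschitz} if it takes small distances $D$ to distances $\lesssim D|\log D|$. Such a map is $\alpha$-H\"older for every $\alpha<1$. So Theorem \ref{main} gives the following answer to the first question of \cite{HNNV}.

\begin{corollary}
For two reduced complex analytic germs of pure dimension two, the following are equivalent:
\begin{itemize}
\item[i)] they are bi-Lipschitz homeomorphic;
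\item[ii)] they are homeomorphic by a log-Lipschitz map with log-Lipschitz inverse;
\item[iii)] they are bi-$\alpha$-H\"older homeomorphic for every $\alpha<1$.
\end{itemize}
\end{corollary}

Bi-Lipschitz homeomorphic subanalytic germs have bi-Lipschitz homeomorphic tangent cones \cite{S1}. Bi-Lipschitz homeomorphic complex surface germs have the same multiplicity \cite{FFS}. We therefore obtain the next result, which answers the second and third questions of \cite{HNNV} for complex surfaces.

\begin{corollary}\label{cor-inv}
If $X$ and $\tilde X$ are as in Theorem \ref{main} and are bi-$\alpha$-H\"older homeomorphic with $\alpha>\alpha_0$, then they have the same multiplicity and their tangent cones are bi-Lipschitz homeomorphic.
\end{corollary}

The exponent can be chosen uniformly when the degree is bounded.

\begin{corollary}
For all $N$ and $n$ there is $\alpha(N,n)<1$ that serves as $\alpha_0$ for all pairs of germs of algebraic surfaces of degree at most $n$ in $\C^N$.
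\end{corollary}

\begin{proof}
By Mostowski's theorem \cite{M}, these germs fall into finitely many bi-Lipschitz classes. Composition with bi-Lipschitz maps does not change H\"older exponents. So we may take the largest $\alpha_0$ over all pairs of representatives.
\end{proof}

Without such a bound no exponent works, even when one of the germs is smooth, as Sampaio observed in \cite{S2}. We end with an example.

\begin{example}
Let $Z_k\subset\C^3$ be the image of $(t,s)\mapsto(t,s^k,s^{k+1})$, with $k\geq 2$, and define $h\colon Z_k\to\C^2$ by $h(t,s^k,s^{k+1})=(t,|s|^{k-1}s)$. Consider two points with the same $t$ and with $|s'|\le|s|$. If $|s-s'|$ is at most a small multiple of $|s|$, their distance and that of their images are both $\approx|s|^{k-1}|s-s'|$. Otherwise the images are at distance $\approx|s|^k$, and the distance between the points is $\gtrsim|s|^{k+1}$ and $\lesssim|s|^k$. Hence $h$ is bi-$\frac{k}{k+1}$-H\"older. But $Z_k$ has multiplicity $k$, so it is not bi-Lipschitz homeomorphic to $\C^2$.
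\end{example}

\end{document}
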